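\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T^2}
\newcommand{\sO}{\mathcal O}
\newcommand{\sP}{\mathscr P}
\newcommand{\sU}{\mathscr U}
\newcommand{\sL}{\mathscr L}
\newcommand{\sN}{\mathcal N}
\newcommand{\sR}{\mathcal R}
\newcommand{\sC}{\mathcal C}
\newcommand{\bu}{\mathbf u}
\newcommand{\bq}{\mathbf q}
\newcommand{\br}{\mathbf r}
\newcommand{\be}{\mathbf e}
\newcommand{\bF}{\mathbf F}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\dv}{div}

\title[An ideal fluid beneath an elastic membrane]{Global weak solutions for a three-dimensional ideal fluid interacting with an elastic membrane}
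\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct global-in-time weak solutions, for all data of finite energy, to a moving boundary problem in which a three-dimensional incompressible, inviscid, irrotational fluid lies beneath a membrane governed by the wave equation. The membrane has no bending stiffness and no damping. Its displacement is thus controlled only in $H^1(\T)$, so it may be discontinuous and unbounded, and the fluid domain need not be open. We also show that weak solutions agree with a classical solution for as long as the latter exists. The proof is built on pairs of fluid and structure test functions that share only their normal flux at the interface. The kinetic energy of the fluid can concentrate along weakly convergent sequences. We show that this happens over at most countably many points, and that these concentrations exert no force on the membrane.
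\end{abstract}

\maketitle

\section{Introduction}

This paper studies the interaction between a three-dimensional ideal fluid and an elastic membrane that forms its upper boundary. The membrane obeys the wave equation forced by the fluid pressure, and its graph determines the fluid domain. Finite-energy solutions of moving boundary problems with thin elastic structures have been constructed in many settings (see e.g. \cite{CDEG,G08,LR14,MC16,MR26} for viscous fluids). In three dimensions these works rely on a structure with bending stiffness, whose energy controls the displacement in $H^2$ and so makes the interface continuous. The energy of a membrane controls only the $H^1$ norm. In that case the results known to us concern two-dimensional fluids, where $H^1$ still implies continuity \cite{CDEG,G08}, or strong solutions for short times or small data (see e.g. \cite{L13}).

Our main result, Theorem \ref{main}, gives global weak solutions of the membrane problem for potential flow in three dimensions, together with their weak-strong uniqueness. The closest earlier work is that of Alazard, Kukavica and Tuffaha \cite{AKT}, who obtained global weak solutions for a two-dimensional potential flow beneath a beam, with elastic operator $\partial_x^4$. They remark that their method would extend to three dimensions for the operator $\Delta^{2+\epsilon}$, $\epsilon>0$. Alazard, Shao and Yang \cite{ASY} then proved global well-posedness of the beam problem on the line; see \cite{WY} for a damped beam. Local strong solutions of three-dimensional Euler--plate systems were constructed in \cite{KT,BKMT}. We keep the weak formulation of \cite{AKT} and lower the order of the elastic operator, in three dimensions, from $4+2\epsilon$ to $2$. {\bf To our knowledge, this is the first large-data global existence result for a three-dimensional fluid whose moving boundary is an elastic membrane.}

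The first difficulty is to give a meaning to the coupling, since the region under the graph of an $H^1$ function may have empty interior. Our formulation resembles the treatment of the Navier slip condition by Tawri \cite{Taw} (see also \cite{MC16}). There, a fluid test function is tied to a structure test function only through its normal component, and such pairs are carried from one domain to another by a Piola transformation and a flux corrector. We define the kinematic condition through similar pairs, in a form that requires no trace of the velocity. Carrying them between domains, as in \cite{Taw}, gives the energy identity for our scheme. It also lets us place a classical solution on the domain of a weak one, in order to compare the two by a relative energy (see \cite{Daf} for this method and \cite{SS} for viscous fluids and plates). For this second purpose the Piola transformation makes too large an error. We replace it by correctors built separately in each vertical plane, which is possible because only the flux has to be matched.

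The second difficulty is compactness, for which an argument different from that of \cite{Taw} is needed. The slopes of the approximate interfaces converge only weakly, and the energy bounds do not imply strong convergence of the fluid velocities (Remark \ref{example}). We prove that the quadratic force on the membrane converges nevertheless. We isolate the concentrating part of the flow by truncating the potential, as in \cite{BM}, and locate it over a countable set by the argument of Lions \cite{Lions}. We then remove its contribution with a Rellich inequality whose constant does not depend on the slope (cf. \cite{AA,AKT}). This is a concentration-cancellation effect in the sense of \cite{DM}; see \cite{FMS} for a related result on wave maps.

The inertia of the membrane and the absence of vorticity are both essential to our proof. We do not treat viscous fluids, and we do not prove uniqueness beyond the lifespan of classical solutions.

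\section{Problem setup}

\subsection{The model and a weak formulation}
Let $\T=(\R/\mathbb Z)^2$. For a displacement $\eta:\T\to\R$, the fluid domain is
$$\Omega_\eta=\{(x,y)\in\T\times\R:\ y<\eta(x)\}.$$
The operators $\nabla,\dv,\Delta$ act on $x$, and $D=(\nabla,\partial_y)$. We split vectors as $\bu=(\bu_h,u_3)$ and write $f|_\eta=f(x,\eta(x))$. Norms $\|\cdot\|$ and products $(\cdot,\cdot)$ without a subscript are those of $L^2$. The densities and the tension are set to one, since their values play no role. The gravity constant $g$ is any real number.

\medskip
\noindent{\bf The fluid subproblem:} The velocity is $\bu=D\varphi$, and the potential $\varphi$ and the pressure $p$ satisfy
\begin{equation}\label{fluid}
\Delta\varphi+\partial_y^2\varphi=0,\qquad \partial_t\varphi+\tfrac12|D\varphi|^2+p+gy=c(t)\qquad\text{in }\Omega_{\eta(t)},
\end{equation}
with $\varphi\to0$ as $y\to-\infty$. The function $c(t)$ is fixed by conservation of volume.

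\noindent{\bf The structure subproblem:} The displacement has mean zero and satisfies
\begin{equation}\label{structure}
\partial_t^2\eta-\Delta\eta=p|_\eta\quad\text{on }\T.
\end{equation}

\noindent{\bf The fluid-structure coupling:} The right side of \eqref{structure} is the dynamic coupling. The kinematic coupling allows the fluid to slip along the membrane:
\begin{equation}\label{kinematic}
v:=\partial_t\eta=(u_3-\nabla\eta\cdot\bu_h)|_\eta.
\end{equation}
The initial conditions are
\begin{equation}\label{ic}
\eta(0)=\eta_0\in V,\qquad v(0)=v_0\in H,
\end{equation}
where $H$ is the space of mean-zero functions in $L^2(\T)$ and $V=H\cap H^1(\T)$.

A \emph{classical solution} on $[0,T]$ is a solution $(\eta,\varphi)$ of \eqref{fluid}--\eqref{kinematic} that is $C^4$ in space and time up to the boundary, and such that $\varphi$ and its derivatives of order at most four decay exponentially as $y\to-\infty$.

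For a classical solution, let $\psi$ be $\varphi|_\eta$ minus its mean, and set $\bF=\int_{-\infty}^\eta u_3\bu_h\,dy$. Since $\varphi$ is harmonic, $\dv(u_3\bu_h)=\frac12\partial_y(|\bu_h|^2-u_3^2)$. Using only this and \eqref{kinematic}, we find
\begin{equation}\label{divF}
\dv\bF=\big(u_3(u_3-v)+\tfrac12|\bu_h|^2-\tfrac12u_3^2\big)\big|_\eta=\big(\tfrac12|\bu|^2-u_3v\big)\big|_\eta .
\end{equation}
Also $\partial_t(\varphi|_\eta)=(\partial_t\varphi+u_3v)|_\eta$. Hence, given \eqref{fluid} and \eqref{kinematic}, equation \eqref{structure} holds for some $c(t)$ if and only if
\begin{equation}\label{reduced}
\partial_t(v+\psi)+\sL\eta+\dv\bF=0,\qquad \sL:=-\Delta+g .
\end{equation}
No constant appears here because each term has mean zero. This form of the equation is taken from \cite{AKT}, and the unknown $v+\psi$ is the one used in \cite{ASY}. We write $a(\eta,b)=\int_{\T}(\nabla\eta\cdot\nabla b+g\eta b)$.

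\subsection{Framework on the fixed domain}
We now extend the definitions of $\psi$ and $\bF$ to all $(\eta,v)\in V\times H$.

\subsubsection{ALE mappings}
Let $\sO=\T\times(-\infty,0)$ and $\sO_R=\T\times(-R,0)$. For $\eta\in H^1(\T)$, the map $A_\eta(x,z)=(x,z+\eta(x))$ preserves Lebesgue measure and sends $\sO$ onto $\Omega_\eta$. The transformed gradient is
$$\nabla^\eta f=(\nabla f-\nabla\eta\,\partial_zf,\ \partial_zf).$$
If $\phi$ is $C^1$ with bounded gradient, then $\nabla^\eta(\phi\circ A_\eta)=(D\phi)\circ A_\eta$. Moreover,
\begin{equation}\label{shift}
\eta_n\to\eta\text{ in }L^2(\T)\quad\Longrightarrow\quad \phi\circ A_{\eta_n}\to\phi\circ A_\eta\text{ in }L^2(\T\times\R)
\end{equation}
for every $\phi\in L^2(\T\times\R)$. This is clear for $\phi\in C_c^1$, and it extends by density because the compositions are isometries.

The space of potentials is
$$\sP(\eta)=\{f:\ f\in W^{1,1}(\sO_R)\text{ for all }R,\ \ \nabla^\eta f\in L^2(\sO)^3\}.$$
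We write $\gamma f=f(\cdot,0)$, $\bar f(z)=\int_{\T}f(x,z)\,dx$ and $m_\eta=\|1+|\nabla\eta|\|$. The truncation $T_kf=\max(-k,\min(f,k))$ of $f\in\sP(\eta)$ lies in $\sP(\eta)$, with $\nabla^\eta T_kf=1_{\{|f|<k\}}\nabla^\eta f$.

\begin{lem}\label{potentials}
Let $\eta\in H^1(\T)$ and $f\in\sP(\eta)$.
\begin{enumerate}
\item With an absolute constant $C$,
$$\|f-\bar f\|_{L^2(\sO)}+\Big\|\sup_{z\le0}|f-\bar f|\Big\|_{L^2(\T)}\le Cm_\eta\|\nabla^\eta f\|.$$
In particular, $\|\gamma f-\bar f(0)\|\le Cm_\eta\|\nabla^\eta f\|$.
\item There are $f_j\in C_c^\infty(\overline\sO)$ with $\nabla^\eta f_j\to\nabla^\eta f$ in $L^2(\sO)$. If $f\in L^2(\sO)$, we can also require $f_j\to f$ in $L^2(\sO)$.
\item There are $\phi_j\in C_c^\infty(\T\times\R)$ with $\nabla^\eta(\phi_j\circ A_\eta)\to\nabla^\eta f$ in $L^2(\sO)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Since $|\nabla f|\le(1+|\nabla\eta|)|\nabla^\eta f|$, the Poincar\'e--Sobolev inequality on $\T$ gives, for almost every $z$,
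$$\|f(\cdot,z)-\bar f(z)\|_{L^2(\T)}\le C\|\nabla f(\cdot,z)\|_{L^1(\T)}\le Cm_\eta\|\nabla^\eta f(\cdot,z)\|_{L^2(\T)}.$$
This bounds the first term. For the second, we use $\|\partial_z(f-\bar f)\|\le\|\partial_zf\|$ and apply, on each vertical line, the inequality
\begin{equation}\label{agmon}
\sup|h|^2\le2\|h\|\,\|h'\|,\qquad h\in H^1(-\infty,0).
\end{equation}

(2) We make four successive approximations, beginning with a truncation as for magnetic Sobolev spaces \cite{LS}. Each of them also converges in $L^2(\sO)$ when $f\in L^2(\sO)$.

First, replacing $f$ by $T_kf$, we may assume that $f$ is bounded. Second, we multiply by $\chi(z/R)$, where, here and below,
$$\chi\in C_c^\infty(-2,2),\qquad 0\le\chi\le1,\qquad \chi=1\text{ on }[-1,1].$$
This changes $\nabla^\eta f$ by at most $\|\nabla^\eta f\|_{L^2(\sO\setminus\sO_R)}+Cm_\eta\|f\|_{L^\infty}R^{-1/2}$ in $L^2$. Third, we mollify in $z$ with a one-sided kernel that samples only lower values of $z$. This commutes with $\nabla^\eta$, because $\eta$ does not depend on $z$. Now all $z$-derivatives of $f$ are bounded, and so $\nabla f=(\nabla^\eta f)_h+\nabla\eta\,\partial_zf\in L^2(\sO)$. Finally, we mollify in $x$ and obtain $f_j\in C_c^\infty(\overline\sO)$ with $f_j\to f$ in $H^1(\sO)$. The functions $\partial_zf_j$ are uniformly bounded and supported in a fixed bounded set, so $\nabla\eta\,\partial_zf_j\to\nabla\eta\,\partial_zf$ in $L^2$ by dominated convergence.

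(3) By (2) we may assume that $f$ is the restriction of a function in $C_c^\infty(\T\times\R)$. Take smooth $\eta_j\to\eta$ in $H^1$ and set $\phi_j=f\circ A_{\eta_j}^{-1}$. Then $\nabla^\eta(\phi_j\circ A_\eta)=(\nabla^{\eta_j}f)\circ A_{\eta-\eta_j}$, which tends to $\nabla^\eta f$ by \eqref{shift}.
\end{proof}

\subsubsection{Definition of weak solutions}
The space of \emph{slip pairs} is
\begin{equation}\label{pairs}
\sU(\eta)=\Big\{(\bq,b)\in L^2(\sO)^3\times H:\ \int_\sO\bq\cdot\nabla^\eta f=\int_{\T}b\,\gamma f\ \text{ for all }f\in\sP(\eta)\Big\}.
\end{equation}
For smooth functions this says that $\bq\circ A_\eta^{-1}$ is divergence free and has flux $b$ through the interface, in the sense of \eqref{kinematic}. By Lemma \ref{potentials}, it suffices to check \eqref{pairs} for $f=\phi\circ A_\eta$ with $\phi\in C_c^\infty(\T\times\R)$.

On $\{f\in\sP(\eta):\bar f(0)=0\}$ the norm $\|\nabla^\eta f\|$ controls the norms of $W^{1,1}(\sO_R)$ and $L^2(\sO_R)$, by Lemma \ref{potentials}(1) and the bound $|\bar f(z)|\le|z|^{1/2}\|\partial_zf\|$. This space is therefore a Hilbert space. By the Riesz theorem, for each $v\in H$ it contains a unique $\Phi=\Phi[\eta,v]$ such that $(\nabla^\eta\Phi,v)\in\sU(\eta)$. We set
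$$\bu[\eta,v]=\nabla^\eta\Phi,\qquad \psi=\sN_\eta v=\gamma\Phi,\qquad \bF(\eta,v)=\int_{-\infty}^0u_3\bu_h\,dz\in L^1(\T)^2 .$$
Since $(b,\sN_\eta v)=(\bu[\eta,b],\bu[\eta,v])$, the operator $\sN_\eta$ is symmetric and nonnegative on $H$, and
\begin{equation}\label{neumann}
\|\bu\|^2=(v,\psi),\qquad\|\bu\|\le Cm_\eta\|v\|,\qquad\|\psi\|\le Cm_\eta^2\|v\|.
\end{equation}
If $\eta$ and $v$ are smooth, $\Phi\circ A_\eta^{-1}$ is the smooth solution of the Neumann problem in $\Omega_\eta$, and its derivatives decay exponentially. The total energy is
$$E(\eta,v)=\tfrac12\|v\|^2+\tfrac12\|\bu[\eta,v]\|^2+\tfrac12a(\eta,\eta).$$

\begin{defn}[Weak solution]\label{def}
A pair $(\eta,v)$ is a weak solution of \eqref{fluid}--\eqref{ic} if:
\begin{enumerate}
\item it is weakly continuous from $[0,\infty)$ to $V\times H$, with $v(0)=v_0$ and $\eta(t)=\eta_0+\int_0^tv$;
\item with $\psi=\sN_\eta v$, for all $t\ge0$ and $b\in C^1([0,\infty)\times\T)$,
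\begin{equation}\label{weak}
(v+\psi,b)\Big|_0^t=\int_0^t\Big((v+\psi,\partial_tb)-a(\eta,b)+\int_{\T}\bF(\eta,v)\cdot\nabla b\Big);
\end{equation}
\item $E(\eta(t),v(t))\le E(\eta_0,v_0)$ for all $t\ge0$.
\end{enumerate}
\end{defn}

Lemma \ref{weaklimit} and Theorem \ref{force} will show that the integrand in \eqref{weak} is continuous in time.

\section{Approximation scheme}

We discretize only the structure, and solve the fluid subproblem exactly. A Galerkin method was also used in \cite{AKT}. Here the Piola transformation of slip pairs gives both the solvability of the scheme and its energy identity.

\begin{lem}[The fluid subproblem]\label{piola}
The kinetic energy $K(\eta,v)=\frac12\|\bu[\eta,v]\|^2$ is a smooth function on $W^{1,\infty}(\T)\times H$, and
$$\partial_vK(\eta,v)\,b=(\sN_\eta v,b),\qquad \partial_\eta K(\eta,v)\,b=\int_{\T}\bF(\eta,v)\cdot\nabla b .$$
\end{lem}

\begin{proof}
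For Lipschitz $\eta$ we have $\sP(\eta)=\sP(0)$. The Piola transformation
$$R_\eta\bq=(\bq_h,\ q_3+\nabla\eta\cdot\bq_h)$$
is an isomorphism of $L^2(\sO)^3$ and satisfies $R_\eta\bq\cdot\nabla^\eta f=\bq\cdot\nabla^0f$. Hence $(\bq,v)\in\sU(0)$ if and only if $(R_\eta\bq,v)\in\sU(\eta)$. For such $\bq$, taking $f=\Phi$ in \eqref{pairs} shows that $R_\eta\bq-\bu$ is orthogonal to $\bu=\bu[\eta,v]$. This gives Kelvin's principle on a set that does not depend on $\eta$:
$$K(\eta,v)=\min\big\{\tfrac12\|R_\eta\bq\|^2:\ (\bq,v)\in\sU(0)\big\},$$
with the minimum attained at $R_\eta\bq=\bu$.

Let $\Pi$ be the orthogonal projector onto $X=\{\bq:(\bq,0)\in\sU(0)\}$. The minimizer is $\bq=\bu[0,v]+\bq_0$, where $\bq_0\in X$ solves $\Pi R_\eta^*R_\eta\bq_0=-\Pi R_\eta^*R_\eta\bu[0,v]$. The operator on the left is coercive on $X$ and polynomial in $\eta$. Thus $\bq_0$ and $K$ are smooth in $(\eta,v)$. When we differentiate $K$ in $\eta$, the variation of $\bq_0$ contributes nothing, by minimality. What remains is $\int_\sO R_\eta\bq\cdot(\nabla b\cdot\bq_h)\be_3=\int_\sO u_3\,\bu_h\cdot\nabla b$. The derivative in $v$ follows from $K=\frac12(v,\sN_\eta v)$.
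\end{proof}

Let $H_N\subset H$ be the space of trigonometric polynomials of degree at most $N$, and let $\Pi_N$ be the orthogonal projector onto it. We look for $\eta^N,v^N,\pi^N$ with values in $H_N$ such that $(\eta^N,v^N)(0)=(\Pi_N\eta_0,\Pi_Nv_0)$ and
\begin{equation}\label{scheme}
\begin{gathered}
\partial_t\eta^N=v^N,\qquad \pi^N=v^N+\Pi_N\sN_{\eta^N}v^N,\\
(\partial_t\pi^N,b)=-a(\eta^N,b)+\int_{\T}\bF(\eta^N,v^N)\cdot\nabla b\qquad\text{for all }b\in H_N.
\end{gathered}
\end{equation}

\begin{thm}[Uniform estimates]\label{uniform}
Problem \eqref{scheme} has a unique solution on $[0,\infty)$, and $E(\eta^N,v^N)$ is constant in time. For each $T$ there is $C_T$, independent of $N$, such that on $[0,T]$
$$\|\eta^N\|_{H^1}+\|v^N\|+\|\pi^N\|+\|\bF(\eta^N,v^N)\|_{L^1}\le C_T .$$
\end{thm}

\begin{proof}
The operator $I+\Pi_N\sN_\eta$ on $H_N$ is symmetric and bounded below by $I$. By Lemma \ref{piola}, \eqref{scheme} is therefore a smooth ordinary differential equation for $(\eta^N,\pi^N)$. The same lemma shows that it is the Euler--Lagrange equation of $\frac12\|v\|^2+K(\eta,v)-\frac12a(\eta,\eta)$. As $K$ is quadratic in $v$, the conserved energy is $E$. Its initial value is bounded in $N$ by \eqref{neumann}. Hence
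$$\|v^N\|^2+\|\nabla\eta^N\|^2\le C+|g|\,\|\eta^N\|^2,\qquad \frac{d}{dt}\|\eta^N\|^2\le\|\eta^N\|^2+\|v^N\|^2 .$$
Gronwall's inequality and \eqref{neumann} give the stated bounds, and with them global existence.
\end{proof}

\section{Passing $N\to\infty$}

\subsection{Compactness results}
Throughout this subsection we assume that
\begin{equation}\label{hyp}
\eta_n\wto\eta\ \text{ in }V,\qquad v_n\wto v\ \text{ in }H .
\end{equation}
We write $\Phi_n,\bu_n,\psi_n,\bF_n$ for the quantities associated with $(\eta_n,v_n)$, and $\Phi,\bu,\psi,\bF$ for those associated with $(\eta,v)$. Since all limits will be identified, we may pass to subsequences in the proofs.

\begin{lem}\label{weaklimit}
Under \eqref{hyp}, $\bu_n\wto\bu$ in $L^2(\sO)$ and $\psi_n\wto\psi$ in $H$. Moreover, $\Phi_n\to\Phi$ in $L^1(\sO_R)$ for every $R$, and $\psi_n\to\psi$ in $L^1(\T)$.
\end{lem}

\begin{proof}
By \eqref{neumann}, $\bu_n$ is bounded in $L^2(\sO)$, and so $\Phi_n$ is bounded in $W^{1,1}(\sO_R)$ and in $H^1(-R,0;L^2(\T))$. We may assume that $\bu_n\wto\bu^*$, and that $\Phi_n\to\Phi^*$ almost everywhere, in $L^1(\sO_R)$, and weakly in $H^1(-R,0;L^2(\T))$, for every $R$. Then $\partial_z\Phi^*=u_3^*$ and $\psi_n\wto\gamma\Phi^*$ in $H$. For every $\delta>0$,
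$$\|\psi_n-\gamma\Phi^*\|_{L^1(\T)}\le\delta^{-1}\|\Phi_n-\Phi^*\|_{L^1(\sO_\delta)}+C\delta^{1/2},$$
so the traces also converge in $L^1$.

To identify $\bu_h^*$, let $S_k(s)=k\tanh(s/k)$. The chain rule gives
$$\nabla S_k(\Phi_n)-\partial_z\big(S_k(\Phi_n)\nabla\eta_n\big)=S_k'(\Phi_n)\,\bu_{n,h}.$$
The functions $S_k(\Phi_n)$ and $S_k'(\Phi_n)$ converge boundedly almost everywhere, so we can let $n\to\infty$ in the sense of distributions. We then let $k\to\infty$, using $\Phi^*\in L^2(\sO_R)$. The result is $\nabla\Phi^*=\bu_h^*+\nabla\eta\,\partial_z\Phi^*$. Thus $\Phi^*\in\sP(\eta)$ and $\nabla^\eta\Phi^*=\bu^*$.

Finally, for $\phi\in C_c^\infty(\T\times\R)$ we have
$$\int_\sO\bu_n\cdot(D\phi)\circ A_{\eta_n}=\int_{\T}v_n\,\phi|_{\eta_n}.$$
Since $\eta_n\to\eta$ in $L^2$, \eqref{shift} allows us to pass to the limit. Hence $(\bu^*,v)\in\sU(\eta)$, which means that $\Phi^*=\Phi$.
\end{proof}

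\begin{remark}\label{example}
The convergence of $\bu_n$ need not be strong. Take $h\in C_c^\infty((-\frac12,\frac12)^2)$ with $h\ne0$ and $\int h=0$. On this square set $\eta_n(x)=h(nx)$ and $v_n=n\eta_n$. Then \eqref{hyp} holds with zero limits. For $f=n(z+\eta_n)_+$ we have $\|\nabla^{\eta_n}f\|^2=\int h_+$ and $(v_n,\gamma f)=\int h_+^2$. By \eqref{pairs}, $\|\bu_n\|$ is bounded away from zero.
\end{remark}

The next two lemmas will remove the effect of such concentrations on $\bF$.

\begin{lem}[Rellich inequality]\label{rellich}
For all $(\eta,v)\in V\times H$ and $b\in C^1(\T)$,
$$\Big|\int_{\T}\bF(\eta,v)\cdot\nabla b\Big|\le\|v\|^2\|b\|_{L^\infty}.$$
\end{lem}

\begin{proof}
For smooth $\eta$ and $v$, \eqref{divF} reads $\dv\bF=\frac12\big|\bu|_\eta-v\be_3\big|^2-\frac12v^2$. The left side has mean zero, so the two squares have the same integral, and $\|\dv\bF\|_{L^1}\le\|v\|^2$.

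In general, take smooth $(\eta_n,v_n)\to(\eta,v)$ strongly in $V\times H$. By Lemma \ref{weaklimit}, $\bu_n\wto\bu$ and $\|\bu_n\|^2=(v_n,\psi_n)\to(v,\psi)=\|\bu\|^2$. Hence $\bu_n\to\bu$ in $L^2$ and $\bF_n\to\bF$ in $L^1$.
\end{proof}

\begin{lem}\label{atoms}
Let $\lambda$ be a finite $\R^2$-valued measure on $\T$ that is carried by a countable set. If $\dv\lambda$ is a finite measure, then $\lambda=0$.
\end{lem}

\begin{proof}
Fix $x_0\in\T$ and $\xi\in\R^2$, and take $\theta\in C_c^\infty(\R^2)$ with $\nabla\theta(0)=\xi$. Let $b_r(x)=r\theta((x-x_0)/r)$. As $r\to0$, $b_r\to0$ uniformly, while $\nabla b_r\to\xi1_{\{x_0\}}$ pointwise and boundedly. Hence $\xi\cdot\lambda(\{x_0\})=\lim\int\nabla b_r\cdot d\lambda=0$.
\end{proof}

\begin{thm}[Weak continuity of the force]\label{force}
Under \eqref{hyp}, $\bF_n\to\bF$ weakly-$*$ as measures on $\T$.
\end{thm}

\begin{proof}
We may assume that $\Phi_n\to\Phi$ and $\psi_n\to\psi$ almost everywhere.

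\medskip
\noindent{\bf Step 1: The horizontal means are bounded.}
Fix $z_0<0$. The function $f=(z+\eta_n-z_0)_+$ lies in $\sP(\eta_n)$, with $\nabla^{\eta_n}f=1_{\{z+\eta_n>z_0\}}\be_3$. Since $v_n$ has mean zero, \eqref{pairs} gives
$$\Big|\int_{\sO\cap\{z+\eta_n>z_0\}}u_{n,3}\Big|=\Big|\int_{\T}v_n\max(\eta_n,z_0)\Big|\le\|v_n\|\,\|\eta_n\| .$$
On the other hand, $\bar\Phi_n(z_0)=-\int_{\sO\cap\{z>z_0\}}u_{n,3}$. The two domains of integration differ by a set of measure at most $\|\eta_n\|_{L^1}$. Therefore
\begin{equation}\label{means}
\sup_{z_0<0}|\bar\Phi_n(z_0)|\le\|v_n\|\,\|\eta_n\|+\|\eta_n\|_{L^1}^{1/2}\|\bu_n\|\le C .
\end{equation}

\noindent{\bf Step 2: The truncated velocities converge strongly.}
For fixed $k$ we have $T_k\psi_n\to T_k\psi$ in $L^2(\T)$. Taking $f=T_k\Phi_n$ in \eqref{pairs}, and then $f=T_k\Phi$ for the limit, we obtain
$$\|1_{\{|\Phi_n|<k\}}\bu_n\|^2=(v_n,T_k\psi_n)\to(v,T_k\psi)=\|1_{\{|\Phi|<k\}}\bu\|^2 .$$
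For all but countably many $k$, the set $\{|\Phi|=k\}$ is null, and so $1_{\{|\Phi_n|<k\}}\to1_{\{|\Phi|<k\}}$ almost everywhere. For these $k$, $1_{\{|\Phi_n|<k\}}\bu_n$ converges to $1_{\{|\Phi|<k\}}\bu$ weakly in $L^2(\sO)$, and hence strongly. A diagonal argument gives $k_n\to\infty$ such that $1_{\{|\Phi_n|<k_n\}}\bu_n\to\bu$ in $L^2(\sO)$. We set
$$f_n=\Phi_n-T_{k_n}\Phi_n,\qquad \br_n=\nabla^{\eta_n}f_n=1_{\{|\Phi_n|\ge k_n\}}\bu_n .$$
At each point one of $\br_n$ and $\bu_n-\br_n$ vanishes. Thus
\begin{equation}\label{split}
\bF_n-\int_{-\infty}^0r_{n,3}\,\br_{n,h}\,dz\ \to\ \bF\quad\text{in }L^1(\T).
\end{equation}

\noindent{\bf Step 3: The remainders $f_n$ concentrate over a countable set.}
Define
$$\alpha_n(x)=\|f_n(x,\cdot)\|_{L^2(-\infty,0)},\qquad\beta_n(x)=\|\br_n(x,\cdot)\|_{L^2(-\infty,0)} .$$
The sequence $\beta_n$ is bounded in $L^2(\T)$. For large $n$, \eqref{means} gives $|f_n|\le(|\Phi_n-\bar\Phi_n|-k_n/2)_+$. By Lemma \ref{potentials}(1) and Chebyshev's inequality, $\alpha_n$ is bounded in $L^2(\T)$ and vanishes outside a set of measure at most $Ck_n^{-2}$. In particular $f_n\in L^2(\sO)$ and $\alpha_n\to0$ in $L^1(\T)$. By \eqref{agmon},
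\begin{equation}\label{tracef}
|\gamma f_n|^2\le2\alpha_n\beta_n .
\end{equation}
We claim that for all $b\in C^1(\T)$,
\begin{equation}\label{sobolev}
\|b\alpha_n\|\le C\int_{\T}|b|(1+|\nabla\eta_n|)\beta_n+C\|b\|_{C^1}\|\alpha_n\|_{L^1}.
\end{equation}
By Lemma \ref{potentials}(2), it suffices to prove this with $f_n$ replaced by a function $f\in C_c^\infty(\overline\sO)$. The corresponding function $\alpha$ is Lipschitz, and
$$\nabla(\alpha^2)=2\int_{-\infty}^0f\,(\nabla^{\eta_n}f)_h\,dz+|\gamma f|^2\,\nabla\eta_n .$$
With \eqref{agmon}, this gives $|\nabla\alpha|\le(1+|\nabla\eta_n|)\beta$ almost everywhere. The embedding $W^{1,1}(\T)\subset L^2(\T)$, applied to $b\alpha$, proves \eqref{sobolev}.

We may assume that the following sequences, all bounded in $L^1(\T)$, converge weakly-$*$ as measures:
\begin{gather*}
\alpha_n^2\to\sigma,\qquad\beta_n^2\to\mu,\qquad(1+|\nabla\eta_n|)\beta_n\to\tau,\qquad v_n\gamma f_n\to\lambda_0,\\
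\int_{-\infty}^0f_n\br_{n,h}\,dz\to\lambda,\qquad\int_{-\infty}^0r_{n,3}\,\br_{n,h}\,dz\to\nu .
\end{gather*}
From \eqref{sobolev} we get $(\int b^2d\sigma)^{1/2}\le C\int|b|\,d\tau$, and hence $\sigma(B)\le C\tau(B)^2$ for Borel sets $B$. Let $S$ be the countable set of atoms of $\tau$. For any $\epsilon>0$ we can divide $\T\setminus S$ into finitely many Borel sets of $\tau$-measure at most $\epsilon$. Summing over them gives $\sigma(\T\setminus S)\le C\epsilon\,\tau(\T)$. Thus $\sigma$ is carried by $S$.

\medskip
\noindent{\bf Step 4: The energy concentrates over the same set.}
For continuous $b$, the Cauchy--Schwarz inequality and \eqref{tracef} give
$$\Big|\int b\,d\lambda\Big|\le C\Big(\int b^2d\sigma\Big)^{1/2},\qquad\Big|\int b\,d\lambda_0\Big|\le C\Big(\int b^4d\sigma\Big)^{1/4}.$$
So $\lambda$ and $\lambda_0$ are absolutely continuous with respect to $\sigma$, and they are carried by $S$. For $b\in C^1(\T)$ we have $bf_n\in\sP(\eta_n)$, because $f_n\in L^2(\sO)$. We use this function in \eqref{pairs}. Since $f_n\bu_n=f_n\br_n$ and $\bu_n\cdot\br_n=|\br_n|^2$, we find
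$$\int_{\T}b\,\beta_n^2=\int_{\T}b\,v_n\gamma f_n-\int_\sO f_n\br_{n,h}\cdot\nabla b .$$
In the limit, $\mu=\lambda_0+\dv\lambda$. Thus $\dv\lambda$ is a finite measure, and Lemma \ref{atoms} gives $\lambda=0$. Hence $\mu=\lambda_0$ is carried by $S$.

\medskip
\noindent{\bf Step 5: Cancellation.}
Since $|\nu|\le\mu$, the measure $\nu$ is carried by $S$. By \eqref{split}, $\nu$ is the limit of $\bF_n-\bF$. Lemma \ref{rellich} then gives $|\int\nabla b\cdot d\nu|\le C\|b\|_{L^\infty}$, so $\dv\nu$ is a finite measure. A second application of Lemma \ref{atoms} gives $\nu=0$.
\end{proof}

\subsection{Convergence of the approximate solutions}

\begin{thm}\label{existence}
For every $(\eta_0,v_0)\in V\times H$, a subsequence of the solutions of \eqref{scheme} converges weakly in $V\times H$, at every time, to a weak solution.
\end{thm}

\begin{proof}
By Theorem \ref{uniform} and \eqref{scheme}, on bounded time intervals the functions $\eta^N$ are uniformly Lipschitz with values in $H$. The same holds for the functions $(\pi^N,b)$, for each trigonometric polynomial $b$. The Arzel\`a--Ascoli theorem and a diagonal argument give a subsequence such that
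$$\eta^N(t)\wto\eta(t)\ \text{ in }V,\qquad\pi^N(t)\wto\pi(t)\ \text{ in }H\qquad\text{for all }t\ge0,$$
where $\eta$ and $\pi$ are weakly continuous.

Fix $t$. By Lemma \ref{weaklimit}, every weak limit point $v^*$ of $v^N(t)$ satisfies $(I+\sN_{\eta(t)})v^*=\pi(t)$. Since $\sN_{\eta(t)}\ge0$, this equation has exactly one solution, which we call $v(t)$. Hence $v^N(t)\wto v(t)$ for every $t$, with no further extraction. The same argument, applied to $v(t_j)$ with $t_j\to t$, shows that $v$ is weakly continuous. This proves (1) of Definition \ref{def}.

The approximate solutions satisfy \eqref{weak} for large $N$ whenever $b$ is a trigonometric polynomial in $x$ with coefficients that are $C^1$ in time. (The constant mode contributes nothing.) By Lemma \ref{weaklimit} and Theorem \ref{force}, every term converges at each time. Theorem \ref{uniform} and dominated convergence then give \eqref{weak} for $(\eta,v)$. Approximation by Fej\'er means extends it to all $b\in C^1$.

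Finally, $(\Pi_N\eta_0,\Pi_Nv_0)\to(\eta_0,v_0)$ strongly, so the initial energies converge, as in the proof of Lemma \ref{rellich}. By Lemma \ref{weaklimit} and the compactness of $V\subset H$, the functional $E$ is sequentially weakly lower semicontinuous. This gives (3).
\end{proof}

\section{Comparison with classical solutions}

In this section we identify functions on $\sO$ with functions on $\Omega_\eta$ through $A_\eta$. For $f\in\sP(\eta)$ we accordingly write $Df$ for $\nabla^\eta f$.

\subsection{Transport of slip pairs}
Let $\zeta$ be a regular displacement and let $w=\eta-\zeta$. The Piola transformation carries a regular slip pair from $\Omega_\zeta$ to $\Omega_\eta$ with an error of order $\|w\|_{H^1}$. We need a small constant in front of $\|\nabla w\|$, with no smallness assumption on $w$.

\begin{lem}\label{transport}
Let $\zeta\in C^2(\T)$. Let $\bq\in C^2(\T\times\R)^3$ vanish for large $y$ and decay exponentially, with its derivatives, as $y\to-\infty$. Assume that $D\cdot\bq=0$ in $\Omega_\zeta$, and set $b=(q_3-\nabla\zeta\cdot\bq_h)|_\zeta$. Then for all $\eta\in H^1(\T)$ and $0<\delta\le1$ there is $\tilde\bq$ such that $(\tilde\bq,b)\in\sU(\eta)$ and
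$$\|\tilde\bq-\bq\|_{L^2(\Omega_\eta)}^2\le C\big(\delta\|\nabla w\|^2+\delta^{-3}\|w\|^2\big).$$
Here $C$ depends only on the bounds for $\bq$ and $\zeta$. Consequently, for all $f\in\sP(\eta)$,
\begin{equation}\label{defect}
\Big|\int_{\Omega_\eta}\bq\cdot Df-(b,\gamma f)\Big|\le C\big(\delta^{1/2}\|\nabla w\|+\delta^{-3/2}\|w\|\big)\|Df\| .
\end{equation}
\end{lem}

\begin{proof}
For $j=1,2$ let $\Theta_j(x,y)=\int_{-\infty}^yq_j(x,y')\,dy'$. These functions have bounded derivatives up to order two. For a pair $\Psi=(\Psi_1,\Psi_2)$, set
$$\sC\Psi=(\partial_y\Psi_1,\ \partial_y\Psi_2,\ -\partial_1\Psi_1-\partial_2\Psi_2).$$
The field $\sC\Theta-\bq=-\be_3\int_{-\infty}^yD\cdot\bq\,dy'$ vanishes for $y\le\zeta$, and it is bounded by $C\min(1,y-\zeta)$ for $y>\zeta$. Hence
\begin{equation}\label{theta}
\|\sC\Theta-\bq\|_{L^2(\Omega_\eta)}\le C\|w\|,\qquad b=-\partial_1(\Theta_1|_\zeta)-\partial_2(\Theta_2|_\zeta).
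\end{equation}
In particular $b\in H$.

The operator $\sC$ differentiates $\Psi_j$ only in $x_j$ and $y$. We can therefore correct $\Theta_j$ separately in each plane on which the other horizontal variable, $x'$, is constant. For almost every $x'$, the function $w(\cdot,x')$ is in $H^1(\R/\mathbb Z)$, and the measurable function $h(x')=\max_{x_j}|w|$ satisfies
\begin{equation}\label{hbound}
h^2\le\int(w^2+2|w||\partial_jw|)\,dx_j .
\end{equation}
We define the corrector
$$Z_j=\begin{cases}(\Theta_j|_\eta-\Theta_j|_\zeta)\,\chi\big((y-\zeta)/\delta\big)&\text{if }h(x')\le\delta,\\[3pt]
(\Theta_j-\Theta_j|_\zeta)\,\chi\big((y-\zeta)/h\big)&\text{if }h(x')>\delta.\end{cases}$$
In both cases the cut-off equals one at $y=\eta$. Thus $\Psi_j=\Theta_j-Z_j$ satisfies $\Psi_j|_\eta=\Theta_j|_\zeta$.

Let $I(x')=\iint(|\partial_yZ_j|^2+|\partial_jZ_j|^2)\,dx_j\,dy$. In the first case, the factor $\Theta_j|_\eta-\Theta_j|_\zeta$ is bounded by $C|w|$, and its $x_j$-derivative by $C(|w|+|\partial_jw|)$. Hence
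$$I\le C\int(\delta|\partial_jw|^2+\delta^{-1}w^2)\,dx_j .$$
In the second case, $Z_j$ is supported in $\{|y-\zeta|\le2h\}$, where $|\Theta_j-\Theta_j|_\zeta|\le Ch$. So $\partial_yZ_j$ and $\partial_jZ_j$ are bounded by $C$, and \eqref{hbound} gives
$$I\le Ch\le C\delta^{-1}h^2\le C\int(\delta|\partial_jw|^2+\delta^{-3}w^2)\,dx_j .$$
Integrating in $x'$ and using \eqref{theta}, we see that $\tilde\bq=\sC\Psi$ satisfies the stated bound.

It remains to check the flux. For $\phi\in C_c^\infty(\T\times\R)$ and almost every $x'$,
$$\iint_{\{y<\eta\}}(\partial_y\Psi_j\,\partial_j\phi-\partial_j\Psi_j\,\partial_y\phi)\,dx_j\,dy=-\int\phi|_\eta\,\partial_j(\Psi_j|_\eta)\,dx_j .$$
This is the divergence theorem in the plane. It is justified by approximating $\eta(\cdot,x')$, and in the first case also the factor $\Theta_j|_\eta-\Theta_j|_\zeta$, by smooth functions in $H^1(\R/\mathbb Z)$. We integrate in $x'$, sum over $j$, and use $\Psi_j|_\eta=\Theta_j|_\zeta$ and \eqref{theta}. This gives $\int_{\Omega_\eta}\tilde\bq\cdot D\phi=(b,\phi|_\eta)$, so $(\tilde\bq,b)\in\sU(\eta)$. Estimate \eqref{defect} follows from \eqref{pairs}.
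\end{proof}

\subsection{Weak-strong uniqueness}
Let $(\zeta,\varphi)$ be a classical solution on $[0,T]$, and set $s=\partial_t\zeta$. We extend $\varphi$ to a $C^4$ function on $[0,T]\times\T\times\R$ that vanishes for large $y$.

\begin{thm}\label{stability}
For every weak solution $(\eta,v)$, with any initial data, the quantity
$$Q(t)=\|\eta-\zeta\|_{H^1}^2+\|v-s\|^2+\|\bu-D\varphi\|_{L^2(\Omega_\eta)}^2$$
satisfies $Q(t)\le CQ(0)$ on $[0,T]$. The constant depends only on $\zeta$, $\varphi$, $g$ and $T$.
\end{thm}

\begin{proof}
Let $w=\eta-\zeta$, $f=\Phi-\varphi\in\sP(\eta)$ and $\br=Df=\bu-D\varphi$. We use the relative energy
$$\sR=\tfrac12\|v-s\|^2+\tfrac12a(w,w)+\tfrac12\|\br\|^2+\Big(\int_{\Omega_\eta}D\varphi\cdot\br-(s,\gamma f)\Big).$$
We bound the last bracket by \eqref{defect}, with $\bq=D\varphi$, $b=s$ and $\delta$ small. This gives constants $\Lambda,c_0>0$ such that
\begin{equation}\label{coercive}
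c_0Q\le\sR+\Lambda\|w\|^2\le CQ .
\end{equation}
Expanding the squares, we find $\sR=E(\eta,v)+J$, where
$$J=-(v+\psi,s)-(\eta,\sL\zeta)+\tfrac12\|s\|^2+\tfrac12(\zeta,\sL\zeta)+(s,\varphi|_\eta)-\tfrac12\int_{\Omega_\eta}|D\varphi|^2 .$$
We differentiate the first term by taking $b=s$ in \eqref{weak}. The last two terms together have the form $\int_{\T}G(t,x,\eta(t,x))\,dx$, where $G$ has bounded derivatives up to order two. Since $\eta$ is Lipschitz in time with values in $L^2$, the chain rule applies to them. Thus $J$ is Lipschitz, and for almost every $t$,
\begin{equation}\label{Jprime}
\begin{split}
J'={}&-(v-s,\ s_t+\sL\zeta)-(s_t,\gamma f)-\int_{\Omega_\eta}\big(u_3\bu_h\cdot\nabla s+D\varphi\cdot D\varphi_t\big)\\
&+\int_{\T}\big(s\varphi_t+sv\varphi_y-\tfrac12v|D\varphi|^2\big)\big|_\eta .
\end{split}
\end{equation}
Here the subscripts $t$ and $y$ denote derivatives. We introduce
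$$P=-\varphi_t-\tfrac12|D\varphi|^2,\qquad\theta=\varphi_t+s\varphi_y,\qquad\bq=D\varphi_t+sD\varphi_y-(\nabla s\cdot\nabla\varphi)\,\be_3 .$$
By \eqref{fluid} and \eqref{structure}, $s_t+\sL\zeta=P|_\zeta+c(t)$. The constant drops out of \eqref{Jprime} because $v-s$ has mean zero. Next,
$$D\theta-\bq=(\varphi_y\nabla s,\ \nabla s\cdot\nabla\varphi),\qquad D\varphi\cdot D\theta=D\varphi\cdot D\varphi_t+\tfrac12s\,\partial_y|D\varphi|^2+\varphi_y\nabla\varphi\cdot\nabla s .$$
Inserting $\bu=D\varphi+\br$, we obtain the pointwise identity
$$u_3\bu_h\cdot\nabla s+D\varphi\cdot D\varphi_t=r_3\br_h\cdot\nabla s-\bq\cdot\br+\bu\cdot D\theta-\tfrac12s\,\partial_y|D\varphi|^2 .$$
We integrate it over $\Omega_\eta$. The third term on the right gives $(v,\theta|_\eta)$, by \eqref{pairs}. The fourth gives $-\frac12\int_{\T}s|D\varphi|^2|_\eta$. In \eqref{Jprime}, these terms and the last integral add up to $(v-s,P|_\eta)$. Therefore
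$$J'=(v-s,\ P|_\eta-P|_\zeta)-\int_{\Omega_\eta}r_3\br_h\cdot\nabla s+\Big(\int_{\Omega_\eta}\bq\cdot\br-(s_t,\gamma f)\Big).$$

The first two terms are bounded by $CQ$, since $P_y$ and $\nabla s$ are bounded. For the third, note that $\varphi$ is harmonic in $\Omega_\zeta$, so that $D\cdot\bq=\nabla s\cdot\nabla\varphi_y-\nabla s\cdot\nabla\varphi_y=0$ there. Differentiating $s=(\varphi_y-\nabla\zeta\cdot\nabla\varphi)|_\zeta$ in time gives $s_t=(q_3-\nabla\zeta\cdot\bq_h)|_\zeta$. Thus \eqref{defect} applies with $b=s_t$ and $\delta=1$, and we conclude that $|J'|\le CQ$.

The energy inequality now yields $\sR(t)\le\sR(0)+C\int_0^tQ$. Also $\frac d{dt}\|w\|^2\le Q$. By \eqref{coercive},
$$Q(t)\le CQ(0)+C\int_0^tQ .$$
The function $Q$ is bounded, and it is lower semicontinuous by Lemma \ref{weaklimit} and \eqref{shift}. Gronwall's inequality completes the proof.
\end{proof}

We next check that smooth data do give rise to classical solutions.

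\begin{lem}\label{local}
If $\eta_0$ and $v_0$ are smooth, there is a classical solution with these data on some interval $[0,T]$, $T>0$.
\end{lem}

\begin{proof}
For integers $2\le m\le10$, let $X_m=H^{m+1/2}(\T)\times H^{m-1/2}(\T)$. Write $\eta=\eta_0+w$, and extend $w$ to $\sO$ by $\tilde w=\chi(z)e^{z\sqrt{-\Delta}}w$. This extension is bounded from $H^{m+1/2}(\T)$ to $H^{m+1}(\sO)$. For small $w$, the map $(x,z)\mapsto(x,z+\eta_0+\tilde w)$ is a diffeomorphism of $\sO$ onto $\Omega_\eta$. It turns the Dirichlet form into a form with a coefficient matrix $M(w)$. The matrix $M(0)$ is smooth, uniformly elliptic and independent of $z$. Since $H^m(\sO)$ is an algebra, $w\mapsto M(w)-M(0)$ is smooth from a ball about zero in $H^{m+1/2}$ to $H^m(\sO)$.

In these coordinates, prescribing $\pi=v+\psi$ amounts to the Robin problem
$$\int_\sO M(w)\nabla^0\Phi\cdot\nabla^0f+(\gamma\Phi,\gamma f)=(\pi,\gamma f)\qquad\text{for all }f\in\sP(0).$$
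Consider it first with $w=0$ and an additional source $\int_\sO\mathbf G\cdot\nabla^0f$. The energy estimate and the usual elliptic estimates, summed over unit slabs, give
$$\|\nabla^0\Phi\|_{H^m(\sO)}+\|\gamma\Phi\|_{H^{m+1/2}}\le C\big(\|\mathbf G\|_{H^m(\sO)}+\|\pi\|_{H^{m-1/2}}\big).$$
A Neumann series then solves the problem for $w$ in a small ball $B_m\subset H^{m+1/2}$. It shows that $\nabla^0\Phi\in H^m(\sO)$, $\psi=\gamma\Phi\in H^{m+1/2}$ and $\bu|_\eta\in H^{m-1/2}$ depend smoothly on $(w,\pi)\in B_m\times H^{m-1/2}$.

By \eqref{divF} and \eqref{reduced}, the system to be solved is
$$\partial_t\eta=\pi-\psi,\qquad\partial_t\pi=\Delta\eta-g\eta-\big(\tfrac12|\bu|^2-u_3(\pi-\psi)\big)\big|_\eta .$$
As $H^{m-1/2}(\T)$ is an algebra, this is the linear wave equation perturbed by a smooth map from an open subset of $X_m$ to $X_m$. Duhamel's formula and the contraction principle give a solution in $C([0,T];X_{10})$ with data $(\eta_0,v_0+\sN_{\eta_0}v_0)$. We shorten $T$ so that $w$ stays in every $B_m$.

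By induction on $j$, the equations give $(\eta,\pi)\in C^j([0,T];X_{10-j})$ for $j\le4$. Hence $\nabla^0\Phi\in C^4([0,T];H^6(\sO))$, and both $\eta$ and the potential are $C^4$. Taking $f=1$ in the Robin problem shows that $\eta$ keeps mean zero. Finally, we subtract from the potential its limit at $y=-\infty$. The exponential decay follows from its Fourier expansion below the lowest point of the membrane.
\end{proof}

If a weak solution and a classical solution have the same data, then $\bu(0)=D\varphi(0)$ by uniqueness for the Neumann problem, and so $Q(0)=0$. Theorems \ref{existence} and \ref{stability} and Lemma \ref{local} therefore give our main result.

\begin{thm}[Main result]\label{main}
Let $g\in\R$, and let $\eta_0\in H^1(\T)$ and $v_0\in L^2(\T)$ have mean zero.
\begin{enumerate}
\item The fluid-membrane problem \eqref{fluid}--\eqref{ic} has a weak solution on $[0,\infty)$ in the sense of Definition \ref{def}.
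\item If a classical solution with these data exists on $[0,T]$, then every weak solution with these data coincides with it on $[0,T]$.
\item If the data are smooth, such a classical solution exists for some $T>0$.
\end{enumerate}
\end{thm}

\end{document}
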